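\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[subsection]{Example}
\newtheorem{nota}[subsection]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mz}{\mathfrak z}
\newcommand{\mv}{\mathfrak v}
\newcommand{\mr}{\mathfrak r}
\newcommand{\ma}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\rB}{\mathrm B}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
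\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The Weyl remainder of two-step nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Weyl's law with a power saving for all compact Riemannian two-step
nilmanifolds. The exponent is optimal whenever the group has no
square-integrable representations.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $n$ and let
$\la_0^2\le \la_1^2\le \cdots$ be the eigenvalues of its Laplacian.
The {\em Weyl remainder} $R(\la)$ is defined by
$$
N(\la):=\#\{j\,|\,\la_j\le \la\}=\frac{v_n\vol(M)}{(2\pi)^n}\,\la^n+R(\la),
$$
where $v_n$ is the volume of the unit ball in $\R^n$.
One always has $R(\la)=O(\la^{n-1})$ \cite{Hor}, and
$R(\la)=o(\la^{n-1})$ if the closed geodesics have measure zero \cite{DG}.
Quantitative hypotheses on the geodesic flow lead to explicit gains, usually
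logarithmic \cite{Ber}, \cite{Vol}, \cite{CaGa}. A power of $\la$ has been
saved for certain integrable flows \cite{CdV}, \cite{IW}. The true exponent of
$R(\la)$ is rarely known. For flat tori this is the lattice point problem for
ellipsoids, and the bound $O(\la^{n-2})$, for all flat metrics and $n\ge 5$,
is a theorem of G\"otze \cite{Got}.

We consider the simplest noncommutative analogs of tori. Let $G$ be a simply
connected Lie group whose Lie algebra $\mg$, with center $\mz$, satisfies
$$
0\neq [\mg,\mg]\subseteq \mz .
$$
A {\em two-step nilmanifold} is a quotient $M=\Gamma\backslash G$ by a lattice,
with a metric induced from a left-invariant metric on $G$.

The remainder has been studied when $\dim\mz=1$, that is, for Heisenberg
manifolds. Petridis and Toth obtained $O(\la^{n-4/3+\eps})$ for a particular
metric in dimension three and conjectured $O(\la^{n-3/2+\eps})$ \cite{PT}.
Their exponent was lowered slightly for $n=3$ in \cite{CPT}, and for rational
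metrics in higher dimensions in \cite{KP}. The problem resembles the divisor
problem, and the conjectured exponent cannot be improved \cite{Now}. For general
two-step nilmanifolds the spectrum was computed by Pesce \cite{Pes}, but we know
of no corresponding estimate. The Weyl laws of \cite{Fis}, \cite{FM}, for
subelliptic operators on nilmanifolds, concern the leading term.

Our estimates depend on the unitary dual of $G$. By \cite{MW}, the group has
irreducible representations which are square-integrable modulo the center if
and only if the skew form $\tau([\cdot,\cdot])$ on $\mg/\mz$ is nondegenerate
for some $\tau\in\mz^*$.

\begin{Theo}
\label{thm:main}
Let $M=\Gamma\backslash G$ be a two-step nilmanifold of dimension $n$, with an
arbitrary left-invariant metric, and let $\eps>0$.
\begin{enumerate}
\item If $G$ has no square-integrable representations, then
$$
R(\la)=O(\la^{n-2+\eps}).
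$$
\item If $\dim\mz\ge 2$, then $R(\la)=O(\la^{n-3/2+\eps})$.
\item If $\dim\mz=1$, then $R(\la)=O(\la^{n-4/3})$.
\end{enumerate}
In no case is $R(\la)=o(\la^{n-2})$. In particular, the exponent in {\rm (1)}
is optimal.
\end{Theo}

Part (1) applies whenever the center has odd codimension. It also applies to
the nilmanifolds whose geodesic flows were shown in \cite{But} to be
nonintegrable. Part (2) says that the bound conjectured for Heisenberg
manifolds holds for all other two-step nilmanifolds; we do not claim that it is
optimal for them. Part (3) follows by the method of \cite{PT}, \cite{KP} and is
included for completeness. For generic metrics, the exponent in (2) can be
lowered to the optimal one:

\begin{Theo}
\label{thm:generic}
Assume that $\dim\mz\ge 2$ and that $G$ is not the product of the
three-dimensional Heisenberg group and a vector group. Then
$R(\la)=O(\la^{n-2+\eps})$ for Lebesgue almost every left-invariant metric.
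\end{Theo}

Here is the plan of the proof. Sections~\ref{sect:algebra} and
\ref{sect:spectrum} contain standard material on two-step groups and on the
decomposition of $L^2(\Gamma\backslash G)$ according to coadjoint orbits. An
orbit is given by a central character $\tau$ and a linear form $\xi$ on the
radical $\mr_\tau$ of $\tau([\cdot,\cdot])$. It contributes the eigenvalues
$$
|\tau|^2+|\xi|^2+\sum_j b_j(\tau)(2k_j+1),\qquad k_j\in\Z_{\ge 0},
$$
where the $b_j$ are algebraic functions, and its multiplicity is a Pfaffian.

The parameter $\xi$ runs over a translate of a lattice which depends on the
arithmetic of $\tau$. In Section~\ref{sect:radicals} we show that, on average
over $\tau$, the radical contains few short integral vectors. The pairs
consisting of $\tau$ and a vector in $\mr_\tau$ form a variety with two linear
fibrations, and we count its integral points by passing back and forth between
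them. In Section~\ref{sect:reduction} we deduce that the sum over $\xi$ may be
replaced by an integral, at the cost of $O(\la^{n-2+\eps})$. This proves (1) if
the generic radical has dimension at least two.

The remaining cases lead to exponential sums, which we estimate in
Section~\ref{sect:sums}. The functions $b_j$ may cross or vanish, and we have no
control over their second derivatives. We use a dichotomy instead. Where some
ratio $b_j/b_1$ varies, there is cancellation in the sum over $k_j$. Where all
ratios are nearly constant, $b_1$ is close to a multiple of the square root of
the quadratic form $\sum b_j^2$. The gradient of the phase is then close to that
of an explicit function with indefinite Hessian. For semi-algebraic phases such
first order information is sufficient (see the Appendix). The theorems are
proved in Section~\ref{sect:remainder}.

The argument depends on the explicit spectrum, and does not apply to groups of
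higher step.

\section{Two-step nilpotent groups}
\label{sect:algebra}

\begin{nota}
Implied constants may depend on $M$ and $\eps$, and the value of $\eps$ may
change from line to line. The parameter $\la$ is large. We write
$e(y)=e^{2\pi i y}$, $\psi(y)=y-\lfloor y\rfloor-\frac12$, and $\|y\|$ for the
distance from $y$ to $\Z$.
\end{nota}

\subsection{Skew forms}
\label{sect:skew}

Identify $\mg/\mz$ with the orthogonal complement $\mv$ of $\mz$ and put
$$
m:=\dim\mz,\qquad q:=\dim\mv\ge 2 .
$$
For $\tau\in\mz^*$ let $\rB_\tau(x,y):=\tau([x,y])$, a skew form on $\mv$.
Denote by $2d_\tau$ its rank and by $\mr_\tau\subseteq\mv$ its radical, of
dimension $r_\tau=q-2d_\tau$. The nonzero eigenvalues of the associated
skew-symmetric operator are $\pm i b_j(\tau)$, with
$$
b_1(\tau)\ge\cdots\ge b_{d_\tau}(\tau)>0 .
$$
Thus $b_1(\tau)\ll|\tau|$ is the norm of $\rB_\tau$. Let
$$
d:=\max_\tau d_\tau\ge 1,\qquad r:=q-2d,\qquad\text{so that}\quad n=m+2d+r .
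$$
We call $\tau$ {\em regular} if $d_\tau=d$. The group has square-integrable
representations exactly when $r=0$. If $m=1$, the radical of a regular $\tau$
is central, hence zero. Therefore $r\ge1$ implies $m\ge 2$.

The functions $b_j$ are semi-algebraic. We fix an open set $\cU\subset\mz^*$,
the complement of the zero set of a nonzero polynomial, which consists of
regular elements and on which $b_1,\ldots,b_d$ are smooth.

\begin{exam}
\label{exam:ex}
\
\begin{itemize}
\item The free two-step algebra on $q$ generators has $r=1$ for odd $q$ and
$r=0$ for even $q$.
\item The algebra with brackets $[X_0,X_i]=Z_i$, $1\le i\le m$, has $d=1$ and
$r=m-1$.
\item If $d=1$ and $r=0$, then $q=2$, and $\mg$ is the sum of the
three-dimensional Heisenberg algebra and an abelian algebra.
\end{itemize}
\end{exam}

\subsection{Lattices}

Let $Z=\exp(\mz)$. Then $\Gamma\cap Z$ is a lattice in $Z$, and the image $\La$
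of $\Gamma$ in $\mv$ is a lattice (see \cite[Chapter 5]{CoGr}). Put
$$
\cL:=\{\tau\in\mz^*\,|\,\tau(\log(\Gamma\cap Z))\subset 2\pi\Z\}.
$$
We have
\begin{equation}
\label{eqn:vol}
\vol(M)=(2\pi)^m\covol(\La)/\covol(\cL).
\end{equation}
For $\tau\in\cL$ the form $\rB_\tau/2\pi$ is integral on $\La$, so that
$\La_\tau:=\La\cap\mr_\tau$ is a lattice in $\mr_\tau$.

As in \cite{ST}, integrality gives bounds which are uniform in the orbit. If
$\tau\in\cL$ is regular, then $b_1\cdots b_d$ is, up to a constant, the norm of
$\wedge^d\rB_\tau$, a nonzero vector in a fixed lattice. Hence, for
$|\tau|\le\la$,
\begin{equation}
\label{eqn:bj}
1\ll b_1(\tau)\ll\la,\qquad b_j(\tau)\gg\la^{1-d}\quad (1\le j\le d).
\end{equation}

We often use that a fixed algebraic variety of dimension $l$ contains $O(X^l)$
lattice points of norm at most $X$, for $X\ge1$.

\section{Representations and spectrum}
\label{sect:spectrum}

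\subsection{Multiplicities}

Decompose $L^2(M)=\oplus_{\tau\in\cL}\cH_\tau$, where $Z$ acts on $\cH_\tau$ by
the character $\exp(z)\mapsto e^{i\tau(z)}$.

\begin{prop}[\cite{Pes}; see \cite{GW} for Heisenberg groups]
\label{prop:spectrum}
For each $\tau\in\cL$ there is a translate $\Xi_\tau$ of the lattice
$\{\xi\in\mr_\tau^*\,|\,\xi(\La_\tau)\subset2\pi\Z\}$ such that the eigenvalues
of the Laplacian on $\cH_\tau$ are
$$
|\tau|^2+|\xi|^2+\sum_{j=1}^{d_\tau}b_j(\tau)(2k_j+1),
\qquad \xi\in\Xi_\tau,\quad k\in\Z_{\ge0}^{d_\tau},
$$
each pair $(\xi,k)$ being counted with multiplicity
\begin{equation}
\label{eqn:mult}
\frac{\covol(\La)}{\covol(\La_\tau)}\prod_{j=1}^{d_\tau}\frac{b_j(\tau)}{2\pi}.
\end{equation}
\end{prop}

\begin{proof}
We recall the derivation, to fix normalizations. The action of
$G_\tau:=\exp(\mr_\tau\oplus\mz)$ on $\cH_\tau$ commutes with that of $G$ and is
trivial on $\Gamma\cap G_\tau$. So $\cH_\tau$ is the sum of the eigenspaces of
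those characters
$$
\exp(x+z)\mapsto e^{i(\xi(x)+\tau(z))}
$$
of $G_\tau$ which are trivial on $\Gamma\cap G_\tau$. This condition defines
$\Xi_\tau$. By the Stone--von Neumann theorem, each eigenspace is a multiple of
one irreducible representation. The multiplicity is the absolute value of the
Pfaffian of $\rB_\tau/2\pi$ on $\La/\La_\tau$ (see \cite{How}, \cite{Ric},
\cite{Pes}), which is \eqref{eqn:mult}. In an orthonormal basis which puts
$\rB_\tau$ in normal form, the Laplacian acts in this representation as the sum
of $|\tau|^2+|\xi|^2$ and of independent harmonic oscillators with eigenvalues
$b_j(2k_j+1)$.
\end{proof}

\subsection{Counting measures}

For a measure $\mu$ on $[0,\infty)$ write $\mu[E]:=\mu([0,E])$; this is zero
for $E<0$. If $\mu'$ is positive, then
\begin{equation}
\label{eqn:conv}
|(\mu*\mu')[E]|\le \mu'[E]\cdot\sup_{u\le E}|\mu[u]| .
\end{equation}
Let $\omega_l$ be the image of Lebesgue measure on $\R^l$ under
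$\xi\mapsto|\xi|^2$. Thus
$$
\omega_0=\delta_0,\qquad \omega_1=u^{-1/2}du,\qquad\omega_2=\pi\,du,\qquad
\omega_l*\omega_{l'}=\omega_{l+l'}.
$$
For $b>0$ and $\tau\in\cL$ put
$$
\nu_b:=2\pi b\sum_{k\ge0}\delta_{b(2k+1)},\qquad
\eta_\tau:=\frac{(2\pi)^{r_\tau}}{\covol(\La_\tau)}
\sum_{\xi\in\Xi_\tau}\delta_{|\xi|^2},
$$
so that $\eta_\tau=\omega_0$ if $r_\tau=0$. For $E\ge0$ we have
\begin{equation}
\label{eqn:saw}
(\nu_b-\omega_2)[E]=-2\pi b\,\psi\Big(\frac{E}{2b}+\frac12\Big),
\qquad \nu_b[E]\le2\pi E .
\end{equation}
Since $\psi$ has a bounded primitive,
\begin{equation}
\label{eqn:saw2}
(\omega_2*(\nu_b-\omega_2))[E]\ll b^2 .
\end{equation}
Put $E_\tau:=\la^2-|\tau|^2$ and $c_0:=(2\pi)^{-q}\covol(\La)$.
Proposition~\ref{prop:spectrum} reads
\begin{equation}
\label{eqn:N}
N(\la)=c_0\sum_{\tau\in\cL}
\big(\eta_\tau*\nu_{b_1(\tau)}*\cdots*\nu_{b_{d_\tau}(\tau)}\big)[E_\tau].
\end{equation}

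\section{Integral points in radicals}
\label{sect:radicals}

In this section we assume that $r\ge1$. The following is a variant of
Davenport's shrinking lemma \cite[Chapter 12]{Dav}.

\begin{lemm}
\label{lemm:shrink}
Let $\La'$ be a lattice in a Euclidean space of dimension $l\ge1$, whose nonzero
vectors have norm at least $c>0$. Let $D\ge 1$ and let $\Sigma$ be contained in
the zero set of a nonzero polynomial of degree at most $D$. Then, for
$1\le Y\le X$,
$$
\frac{\#\{x\in\La'\,|\,|x|\le X\}}{X^l}\ll_{l,c}\frac1Y+
\frac{\#\{x\in\La'\setminus\Sigma\,|\,|x|\le 2DlY\}}{Y^l}.
$$
\end{lemm}

\begin{proof}
Let $\sigma_1\le\cdots\le\sigma_l$ be the successive minima. The left side is
$\ll\prod_i(1/X+1/\sigma_i)$. If $\sigma_l>Y$, this is $\ll1/Y$. Otherwise it is
$\ll\prod_i\sigma_i^{-1}$. In that case choose independent vectors $e_i\in\La'$
with $|e_i|=\sigma_i$, and consider the points $\sum a_ie_i$ with integers
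$0\le a_i\le 2DY/\sigma_i$. They have norm at most $2DlY$, and there are at
least $Y^l\prod_i\sigma_i^{-1}$ of them. Each $a_i$ takes more than $2D$ values,
so by the Schwartz--Zippel lemma at most half of the points lie in $\Sigma$.
\end{proof}

\begin{prop}
\label{prop:count}
For $1\le X\le L$ one has
$$
\sum_{\substack{\tau\in\cL\ \mathrm{regular}\\ |\tau|\le L}}
\#\{x\in\La_\tau\,|\,0<|x|\le X\}\ll L^{m-1+\eps}X^r .
$$
\end{prop}

\begin{proof}
Consider the complex variety
$$
I:=\{(\tau,x)\in\mz^*_\C\times\mv_\C\,|\,\rk\rB_\tau=2d,\ x\in\mr_\tau\}.
$$
It is a vector bundle over a Zariski open subset of $\mz^*_\C$, hence
irreducible of dimension $m+r$. For $x\in\mv_\C$ let $p(x):=\dim[x,\mg_\C]$ and
let $\ma_x\subset\mz_\C^*$ be the annihilator of $[x,\mg_\C]$. Then
$$
x\in\mr_\tau\iff\tau\in\ma_x .
$$
The nonempty fibers of the projection $I\to\mv_\C$ are open subsets of the
spaces $\ma_x$, of dimension $m-p(x)\ge1$. Since $\mz$ is the full center,
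$p(x)\ge1$ for $x\ne0$.

Let $I_j\subset I$ be the locus where $p(x)=j$, let $V_j\subset\mv_\C$ be its
image, and let $p\ge1$ be the maximum of $p(x)$ on $I$. Then $I_p$ is open and
dense in $I$, so that
$$
\dim V_p=r+p,\qquad \dim V_j\le r+j-1\quad(j<p).
$$
For $1\le j<p$, the pairs in $I_j$ contribute
$$
\ll X^{r+j-1}L^{m-j}\le L^{m-1}X^r .
$$

It remains to treat $I_p$. For arbitrary $L,X\ge1$, let $A(L,X)$ be the number
of $(\tau,x)\in I_p\cap(\cL\times\La)$ with $|\tau|\le L$ and $|x|\le X$. Put
$$
u(L,X):=\frac{A(L,X)}{L^mX^r},\qquad
u'(L,X):=\frac{A(L,X)}{L^{m-p}X^{r+p}}=\Big(\frac LX\Big)^pu(L,X).
$$
Counting along the fibers of the two projections shows that $u,u'\ll1$.

Fix $\tau\in\cL$ over which the fiber of $I_p$ is nonempty. The complement of
this fiber in $\mr_\tau$ is a proper subset, defined by the vanishing of minors
of order $p$. Apply Lemma~\ref{lemm:shrink} to $\La_\tau$ and sum over the
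$O(L^m)$ values of $\tau$. With a constant $C\ge1$, we get
\begin{equation}
\label{eqn:u1}
u(L,X)\ll Y^{-1}+u(L,CY),\qquad 1\le Y\le X .
\end{equation}
Similarly, for $x\in V_p\cap\La$ the group $\cL\cap\ma_x$ has rank $m-p$, and
the complement of the fiber in $\ma_x$ is a proper subset, defined by minors of
order $2d$. Summing over the $O(X^{r+p})$ values of $x$, we get
\begin{equation}
\label{eqn:u2}
u'(L,X)\ll Y^{-1}+u'(CY,X),\qquad 1\le Y\le L .
\end{equation}

For $0\le a<1$ consider the assertion
$$
(\mathrm P_a)\qquad u(L,X)\ll L^{-a}\ \text{ for }X\ge L,\qquad
u'(L,X)\ll X^{-a}\ \text{ for }L\ge X .
$$
It holds for $a=0$. Assume $(\mathrm P_a)$ and put $a':=1/(2-a)<1$. Let $X\ge L$
and $Y:=L^{a'}$. We may assume that $L$ is so large that $CY\le L$. By
\eqref{eqn:u1},
$$
u(L,X)\ll Y^{-1}+\Big(\frac YL\Big)^pu'(L,CY)\ll Y^{-1}+\frac{Y^{1-a}}{L}
\ll L^{-a'}.
$$
For $L\ge X$ we use \eqref{eqn:u2} with $Y:=X^{a'}$ and find in the same way
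$$
u'(L,X)\ll Y^{-1}+\Big(\frac YX\Big)^pu(CY,X)\ll X^{-a'}.
$$
Thus $(\mathrm P_a)$ implies $(\mathrm P_{a'})$, and so it holds for
$a=\frac12,\frac23,\frac34,\ldots$. Finally, for $X\le L$,
$$
u(L,X)=\Big(\frac XL\Big)^pu'(L,X)\ll\frac{X^{1-a}}{L}\le L^{-a},
$$
with $a$ as close to $1$ as we wish.
\end{proof}

\section{Reduction to one oscillator}
\label{sect:reduction}

\begin{lemm}
\label{lemm:eta}
For $\tau\in\cL$ put
$\Theta_\tau:=\sup_{E\le\la^2}|(\eta_\tau-\omega_{r_\tau})[E]|$. Then
$\Theta_\tau\ll\la^{r_\tau-1}$, uniformly in $\tau$, and
$$
\sum_{\substack{\tau\in\cL\ \mathrm{regular}\\|\tau|\le\la}}\Theta_\tau
\ll\la^{m+r-2+\eps}.
$$
\end{lemm}

\begin{proof}
We may assume that $l:=r_\tau\ge1$. Let $1\le T\le\la$. Take a smooth radial
probability density supported in the unit ball of $\R^l$, and rescale it to the
ball of radius $1/T$. Its convolutions with the indicator functions of the balls
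of radii $\sqrt E\pm1/T$ bound the indicator function of the ball of radius
$\sqrt E$ from above and below (a ball of negative radius is empty). The Fourier
transform of a ball of radius $O(\la)$ is $\ll\la^{(l-1)/2}|x|^{-(l+1)/2}$.
Poisson summation over $\Xi_\tau$ gives, for each $K$,
\begin{equation}
\label{eqn:poisson}
\Theta_\tau\ll_K\frac{\la^{l-1}}{T}+\la^{\frac{l-1}2}
\sum_{0\ne x\in\La_\tau}|x|^{-\frac{l+1}2}\Big(1+\frac{|x|}T\Big)^{-K}.
\end{equation}
Since $\La_\tau\subseteq\La$, it has $O(X^l)$ points of norm at most $X$, for
$X\ge 1$, uniformly in $\tau$. The choice $T=1$ gives the first claim.

For the second, take $T=\la^{1-\eps}$ and $K$ large. The terms with $|x|>\la$
then contribute $O(\la^{l-2})$ to \eqref{eqn:poisson}. We split the other terms
into dyadic ranges $|x|\asymp X$. By Proposition~\ref{prop:count}, after
summation over $\tau$ each range contributes
$$
\ll\la^{\frac{r-1}2}X^{-\frac{r+1}2}\cdot\la^{m-1+\eps}X^r\ll\la^{m+r-2+\eps}.
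$$
\end{proof}

\begin{nota}
\label{nota:E}
For $\tau\in\cU$ put
$$
\nu'_\tau:=\nu_{b_2(\tau)}*\cdots*\nu_{b_d(\tau)},\qquad
\Psi_\tau(E):=\big(\omega_r*(\nu_{b_1(\tau)}-\omega_2)\big)[E],
$$
with $\nu'_\tau=\delta_0$ if $d=1$. By \eqref{eqn:saw},
$\nu'_\tau[\la^2]\ll\la^{2d-2}$. Define
$$
\cE(\la):=\sum_{\substack{\tau\in\cL\cap\cU\\|\tau|\le\la}}\
\int_{[0,E_\tau]}\Psi_\tau(E_\tau-u)\,d\nu'_\tau(u).
$$
\end{nota}

\begin{prop}
\label{prop:reduction}
One has $R(\la)=c_0\,\cE(\la)+O(\la^{n-2+\eps})$.
\end{prop}

\begin{proof}
First we identify the main term. The function
$$
f(\tau):=\omega_q[E_\tau]=v_q\max(0,\la^2-|\tau|^2)^{q/2}
$$
is Lipschitz, as $q\ge2$, and on each line its derivative has total variation
$O(\la^{q-1})$. Choose a basis of $\cL$ and apply the Euler--Maclaurin formula
in one coordinate after another. Using \eqref{eqn:vol}, we obtain
$$
c_0\sum_{\tau\in\cL}\omega_q[E_\tau]
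=\frac{v_n\vol(M)}{(2\pi)^n}\la^n+O(\la^{m-1}\la^{q-1}).
$$

We compare this with \eqref{eqn:N}, term by term. There are $O(\la^{m-1})$ terms
with $\tau\notin\cU$ and $|\tau|\le\la$. In each of them we replace $\eta_\tau$
by $\omega_{r_\tau}$, and the factors $\nu_{b_j}$ by $\omega_2$, one at a time.
By \eqref{eqn:conv}, \eqref{eqn:saw} and Lemma~\ref{lemm:eta}, the error is
$O(\la^{q-1})$ per term, hence $O(\la^{n-2})$ in all.

In the terms with $\tau\in\cU$ we replace $\eta_\tau$ by $\omega_r$. The total
error is $\ll\la^{2d}\sum_\tau\Theta_\tau\ll\la^{n-2+\eps}$. Next,
$$
\omega_r*\nu_{b_1}*\nu'_\tau-\omega_q=
\omega_r*(\nu_{b_1}-\omega_2)*\nu'_\tau+
\omega_r*\omega_2*(\nu'_\tau-\omega_{2d-2}).
$$
The first summand gives $\cE(\la)$. The second is a telescoping sum of $d-1$
measures. Each of them is the convolution of $\omega_2*(\nu_{b_j}-\omega_2)$
with a positive measure which has mass $O(\la^{q-4})$ on $[0,\la^2]$. By
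\eqref{eqn:saw2}, it contributes $O(\la^{q-2})$ for each $\tau$.
\end{proof}

\section{Exponential sums}
\label{sect:sums}

In this section $r\in\{0,1\}$ and $m\ge2$. We use the notion of {\em tame} sets
and functions, and their properties (T1)--(T3), from the Appendix.

\subsection{Statement}

Let $\beta$ be a power of $2$ with $\la^{-1}\ll\beta\ll1$ and put
$$
\cU_\beta:=\{\tau\in\cU\,|\,|\tau|\le\la,\ \beta\la\le b_1(\tau)<2\beta\la\}.
$$
By \eqref{eqn:bj}, $O(\log\la)$ such sets contain all $\tau$ occurring in
$\cE(\la)$. For integers $h\ge0$ define
$$
S_\beta(h):=\sum_{\tau\in\cL\cap\cU_\beta}b_1(\tau)^{1+r/2}
\int_{[0,E_\tau]}e\Big(h\,\frac{E_\tau-u}{2b_1(\tau)}\Big)\,d\nu'_\tau(u).
$$
Since $b_1$ majorizes the absolute value of a nonzero linear form, $\cU_\beta$
has $O(\beta\la^m)$ lattice points. This gives the trivial bound
\begin{equation}
\label{eqn:trivial}
|S_\beta(h)|\le S_\beta(0)\ll\beta^{2+r/2}\la^{n-1-r/2}.
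\end{equation}

\begin{prop}
\label{prop:sums}
For $1\le h\le\beta^3\la$ one has
$$
S_\beta(h)\ll\la^{n-1-r/2+\eps}\big(\la^{-1/2}+h\la^{-1}\big).
$$
\end{prop}

The proof occupies the rest of the section. Put
$$
\al_j:=b_j/b_1\in(0,1],\qquad\gamma:=\beta h^{-1}\la^{-5/2}.
$$
Let $\partial_1,\ldots,\partial_m$ be the derivatives along a fixed basis of
$\cL$. Call a point $\tau\in\cU_\beta$ {\em flat} if
\begin{equation}
\label{eqn:flat}
|\partial_i\al_j(\tau)|\le\gamma\,b_j(\tau)\qquad
\text{for all }1\le i\le m,\ 2\le j\le d .
\end{equation}
If $d=1$, all points are flat.

\subsection{Points which are not flat}

Let $j\ge2$. When the other indices are fixed, the sum over $k_j$ implicit in
$\nu'_\tau$ is a geometric progression with ratio $e(-h\al_j)$ and with
$O(\la^2/b_j)$ terms. Therefore
\begin{equation}
\label{eqn:geom}
\int_{[0,E_\tau]}e\Big(h\,\frac{E_\tau-u}{2b_1}\Big)\,d\nu'_\tau(u)\ll
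\la^{2d-2}\min\Big(1,\frac{b_j}{\la^2\|h\al_j\|}\Big).
\end{equation}
Consider the points of $\cU_\beta$ where \eqref{eqn:flat} fails for a given pair
$(i,j)$ and where $\rho\la^2\le b_j<2\rho\la^2$. By \eqref{eqn:bj} it suffices
to take $O(\log\la)$ values of $\rho$, with $\la^{-1-d}\ll\rho\ll\la^{-1}$. The
lattice points in question lie on $O(\la^{m-1})$ lines in the $i$-th direction.
By (T2), on each line our set consists of $O(1)$ points and intervals of length
$O(\la)$ on which $g:=h\al_j$ has a monotone derivative. On these,
$$
0\le g\le h,\qquad|g'|\ge h\gamma\rho\la^2=\rho\beta\la^{-1/2}.
$$
By Lemma~\ref{lemm:near}, the sum of $\min(1,\rho/\|g\|)$ over our points on one
line is $\ll h+\beta^{-1}\la^{1/2}\log\la$. Hence the points which are not flat
contribute
$$
\ll(\beta\la)^{1+r/2}\,\la^{2d-2}\,\la^{m-1+\eps}\,(h+\beta^{-1}\la^{1/2})
\ll\la^{n-1-r/2+\eps}(h\la^{-1}+\la^{-1/2})
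$$
to $S_\beta(h)$.

\subsection{The model phase}
\label{sect:model}

The function $Q(\tau):=\sum_jb_j(\tau)^2$ is half the squared Hilbert--Schmidt
norm of $\rB_\tau$. It is thus a positive semidefinite quadratic form on
$\mz^*$. Its kernel $W_0=\{\tau\,|\,\rB_\tau=0\}$ is rational with respect to
$\cL$; choose a rational complement $W$. Put
$$
s:=\sqrt Q,\qquad F(\tau):=\frac{\la^2-|\tau|^2}{2s(\tau)}.
$$
Let $D_\beta$ be the linear map which is multiplication by $\beta$ on $W$ and
the identity on $W_0$. Substituting $\tau=\la D_\beta\sigma$, we get
$$
F(\tau)=\frac\la\beta F_\beta(\sigma),\qquad
F_\beta(\sigma):=\frac{1-|D_\beta\sigma|^2}{2s(\sigma)} .
$$
The function $F_\beta(\sigma)$ is smooth in $(\beta,\sigma)$ wherever
$s(\sigma)>0$, also at $\beta=0$. For $\tau\in\cU_\beta$ the pair
$(\beta,\sigma)$ lies in
$$
\mathcal K:=\{(\beta,\sigma)\,|\,\beta\ge0,\ 1\le s(\sigma)\le2\sqrt d,\
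|D_\beta\sigma|\le1\},
$$
a compact set which does not depend on $\la$.

\begin{lemm}
\label{lemm:model}
The set $\mathcal K$ is covered by finitely many products $J\times\cB$, of an
interval and a ball, with the following property. There are independent vectors
$w_1,w_2\in\cL$, each lying in $W$ or in $W_0$, such that
$$
\max_i|y_i|\ll
\max_i|\partial_{w_i}F_\beta(\sigma')-\partial_{w_i}F_\beta(\sigma)|
$$
whenever $\beta\in J$, and $\sigma$ and $\sigma'=\sigma+y_1w_1+y_2w_2$ lie in
$\cB$.
\end{lemm}

\begin{proof}
Let $H$ be the Hessian of $F_\beta$ at a point $(\beta,\sigma)\in\mathcal K$.
Differentiating $F_\beta(t\sigma)$ twice, we find
$$
H(\sigma,\sigma)=1/s(\sigma)>0 .
$$
Suppose that $\partial_ws(\sigma)=0$. Differentiating the identity
$2sF_\beta=1-|D_\beta\sigma|^2$ twice along $w$ gives
$$
s\,H(w,w)=-|D_\beta w|^2-F_\beta\,Q(w)/s .
$$
Note that $F_\beta\ge0$ on $\mathcal K$.

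If $W_0=0$, take $w_1=\sigma$ and any $w_2\ne0$ with
$\partial_{w_2}s(\sigma)=0$; here we use $m\ge2$. Then $H(w_2,w_2)<0$, because
either $\beta>0$ or $F_\beta(\sigma)>0$. If $W_0\ne0$, let $w_1\ne 0$ be the
$W$-component of $\sigma$, and choose $0\ne w_2\in W_0$ so that the
$W_0$-component of $\sigma$ lies in $\R w_2$. Again $H(w_2,w_2)<0$.

In both cases the plane spanned by $w_1,w_2$ contains $\sigma$. So $H$ is
indefinite on this plane, and the matrix $H_0:=(H(w_i,w_j))$ is invertible. This
persists if we move each $w_i$ to a nearby rational vector of the same subspace
and clear denominators. Now choose a neighborhood $J\times\cB$ on which the
matrix $(\partial_{w_i}\partial_{w_j}F_\beta)$ differs from $H_0$ by less than
half the smallest singular value of $H_0$. The inequality follows by integration
along the segment from $\sigma$ to $\sigma'$, and the lemma follows by
compactness.
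\end{proof}

\subsection{Flat points}

The flat points form a tame set. By (T3) it is enough to treat one of its
connected components, say $U$. For $k=(k_2,\ldots,k_d)$ put
$$
\phi_k(\tau):=\frac{E_\tau-\sum_{j\ge2}b_j(\tau)(2k_j+1)}{2b_1(\tau)},\qquad
U_k:=\{\tau\in U\,|\,\phi_k(\tau)\ge0\}.
$$
The contribution of $U$ to $S_\beta(h)$ is
\begin{equation}
\label{eqn:U}
\sum_k\sum_{\tau\in\cL\cap U_k}\varpi(\tau)\,e(h\phi_k(\tau)),\qquad
\varpi:=b_1^{1+r/2}\prod_{j\ge2}2\pi b_j .
\end{equation}
On $U_k$ we have $b_j\le\la^2/(2k_j+1)$. By \eqref{eqn:bj}, only
$k_j\ll\la^{d+1}$ occur, and the sum over these $k$ satisfies
\begin{equation}
\label{eqn:weights}
\sum_k\sup_{U_k}\varpi\ll(\beta\la)^{1+r/2}\la^{2d-2+\eps}.
\end{equation}

Put $\kappa:=s/b_1=(1+\sum_{j\ge2}\al_j^2)^{1/2}\in[1,\sqrt d]$, so that
$$
\phi_k=\kappa F-\sum_{j\ge2}(k_j+\tfrac12)\al_j .
$$
By \eqref{eqn:flat}, $|\nabla\kappa|\ll\gamma\beta\la$ on $U$. Let $\kappa_U$ be
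the value of $\kappa$ at some point of $U$. Integrating along the paths provided
by (T3), we get $\kappa-\kappa_U\ll\gamma\beta\la^2$ on $U$. Moreover,
$F\ll\la/\beta$ and $|\nabla F|\ll\beta^{-2}$ on $\cU_\beta$. Therefore, on
$U_k$,
\begin{gather*}
h|\kappa-\kappa_U||\nabla F|\ll h\gamma\la^2/\beta=\la^{-1/2},\\
hF|\nabla\kappa|+h\sum_{j\ge 2}(k_j+\tfrac12)|\nabla\al_j|
\ll h\gamma\la^2\ll\la^{-1/2}.
\end{gather*}
We have shown that
\begin{equation}
\label{eqn:gradient}
\nabla(h\phi_k)=h\kappa_U\nabla F+O(\la^{-1/2})\qquad\text{on }U_k .
\end{equation}

Split $U_k$ into $O(1)$ tame pieces, on each of which $(\beta,\sigma)$ stays in
one of the sets $J\times\cB$ of Lemma~\ref{lemm:model}. Fix a piece, with its
vectors $w_1,w_2$. It meets $O(\la^{m-2})$ cosets of $\Z w_1+\Z w_2$ in $\cL$.
On the plane through such a coset write
$$
\tau=\tau_0+x_1w_1+x_2w_2,\qquad f(x):=h\phi_k(\tau),\qquad
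f_i:=\partial f/\partial x_i .
$$
Put $L_i:=\beta\la$ if $w_i\in W$ and $L_i:=\la$ if $w_i\in W_0$. Then
$\sigma=\sigma_0+\sum_i(x_i/L_i)w_i$. Let
$$
P:=h\kappa_U\la/\beta,\qquad t_i:=\sqrt P/L_i .
$$
Since $1\le h\le\beta^3\la$ and $\beta\ll1$, we have
$$
\la^{-1/2}\ll t_i\ll1,\qquad P/L_i\gg1 .
$$
By \eqref{eqn:gradient}, on our piece
$$
f_i(x)/t_i=\sqrt P\,\partial_{w_i}F_\beta(\sigma)+O(1).
$$
In particular $f_i\ll P/L_i$. Further, Lemma~\ref{lemm:model} shows that any two
points $x,x'$ of the piece in this plane satisfy
$$
\max_it_i|x_i-x_i'|=\sqrt P\max_i\frac{|x_i-x'_i|}{L_i}
\ll1+\max_i\frac{|f_i(x)-f_i(x')|}{t_i}.
$$
So Lemma~\ref{lemm:plane} applies. It bounds the sum over the coset by
$$
\ll\frac{P^2}{L_1L_2}\cdot\frac{\log\la}{t_1t_2}\cdot\sup_{U_k}\varpi
=P\log\la\cdot\sup_{U_k}\varpi .
$$
We sum over cosets and use \eqref{eqn:weights}. The result is that
\eqref{eqn:U} is
$$
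\ll\la^{m-2}\cdot\frac{h\la}{\beta}\cdot(\beta\la)^{1+r/2}\la^{2d-2+\eps}
\ll\la^{n-1-r/2+\eps}\cdot h\la^{-1}.
$$
This completes the proof of Proposition~\ref{prop:sums}.

\section{Estimates for the remainder}
\label{sect:remainder}

By Proposition~\ref{prop:reduction}, the upper bounds reduce to bounds for
$\cE(\la)$. We write $\cE_\beta$ for the part of $\cE(\la)$ with
$\beta\la\le b_1(\tau)<2\beta\la$.

\subsection{Groups without square-integrable representations}

Suppose first that $r\ge2$. Then $\omega_r=\omega_{r-2}*\omega_2$, and
\eqref{eqn:saw2} gives $\Psi_\tau(E)\ll\la^r$ for $E\le\la^2$. Hence
$$
\cE(\la)\ll\la^m\la^{2d-2}\la^r=\la^{n-2}.
$$

Now let $r=1$, so that $m\ge2$. Define
$$
\psi_1(y):=\int_0^\infty\psi(y-t)\,t^{-1/2}dt .
$$
The part of the integral with $t\ge A$ is $O((1+A)^{-1/2})$, uniformly in $y$.
So $\psi_1$ is continuous and periodic, with mean zero. For $h\neq0$ its $h$-th
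Fourier coefficient is
$$
\widehat\psi(h)\int_0^\infty e(-ht)t^{-1/2}dt\ll|h|^{-3/2}.
$$
By \eqref{eqn:saw}, for $E\ge0$,
$$
\Psi_\tau(E)=-\pi(2b_1)^{3/2}\,\psi_1\Big(\frac E{2b_1}+\frac12\Big)
+O\Big(\frac{b_1^2}{(b_1+E)^{1/2}}\Big).
$$
The error term is $\ll\la^2(\la+E)^{-1/2}$.

To sum it, note that the measure
$\sum_\tau\delta_{|\tau|^2}*\nu'_\tau$, with $\tau$ as in $\cE(\la)$, gives mass
$O(\la^{m+2d-3})$ to every subinterval of $[0,\la^2]$ of length $\la$. For
$d\ge2$ this holds because $\nu_{b_2}$ gives mass $O(\la)$ to each interval of
length $\la$. For $d=1$ it is the trivial bound for lattice points in a shell in
dimension $m\ge2$. The error terms therefore add up to
$$
\ll\la^2\cdot\la^{m+2d-3}\sum_{1\le j\le\la+1}(j\la)^{-1/2}\ll\la^{m+2d-1}
=\la^{n-2}.
$$

Expanding $\psi_1$ in its Fourier series, we obtain
$$
\cE(\la)\ll\la^{n-2}+\sum_\beta\sum_{h\ge1}h^{-3/2}|S_\beta(h)| .
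$$
We use Proposition~\ref{prop:sums} for $h\le\beta^3\la$, and
\eqref{eqn:trivial} for larger $h$. The inner sum is
$$
\ll\la^{n-3/2+\eps}\big(\la^{-1/2}+(\beta^3\la)^{1/2}\la^{-1}
+\beta^{5/2}(\beta^3\la)^{-1/2}\big)\ll\la^{n-2+\eps}.
$$
This proves part (1) of Theorem~\ref{thm:main}.

\subsection{Groups with square-integrable representations}

Let $r=0$. Then, for $E\ge 0$,
\begin{equation}
\label{eqn:Psi0}
\Psi_\tau(E)=-2\pi b_1\,\psi\Big(\frac E{2b_1}+\frac12\Big).
\end{equation}

Assume that $m\ge2$. If $\beta\le\la^{-1/4}$, then $\cE_\beta\ll\la^{n-3/2}$ by
\eqref{eqn:trivial}. Otherwise put $T:=\beta^2\la^{1/2}$, so that
$1\le T\le\beta^3\la$. By \eqref{eqn:vaaler}, \eqref{eqn:trivial} and
Proposition~\ref{prop:sums},
$$
\cE_\beta\ll\frac{S_\beta(0)}T+\sum_{1\le h\le T}\frac{|S_\beta(h)|}h
\ll\la^{n-3/2+\eps}.
$$
Together with part (1), this proves part (2).

Assume that $m=1$. By symmetry it suffices to consider $\tau=t\tau_1$, where
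$\tau_1$ generates $\cL$ and $t\ge1$. Then $b_j(\tau)=t\,b_j(\tau_1)$. In
$\cE_\beta$ we have $t\asymp\beta\la$, and there are $O((\la/\beta)^{d-1})$
values of $k=(k_2,\ldots,k_d)$. For each of them $t$ runs over an interval, the
weight is a constant multiple of $t^d$, and the argument of $\psi$ has second
derivative
$$
\frac{\la^2}{b_1(\tau_1)t^3}\asymp\frac1{\beta^3\la}.
$$
By \eqref{eqn:vdc} and partial summation,
$$
\cE_\beta\ll(\la/\beta)^{d-1}(\beta\la)^d\la^{2/3}=\beta\la^{n-4/3}.
$$
Summation over $\beta$ gives part (3).

\subsection{The lower bound}

If $R(\la)=o(\la^{n-2})$, then, as $t\to0$,
$$
\sum_je^{-t\la_j^2}=\int_0^\infty2t\la e^{-t\la^2}N(\la)\,d\la
=\frac{\vol(M)}{(4\pi t)^{n/2}}\,(1+o(t)).
$$
By the expansion of the heat trace, the total scalar curvature of $M$ would then
vanish. But the scalar curvature is the constant
$-\frac14\sum_{i,j}|[e_i,e_j]|^2<0$, where $(e_i)$ is an orthonormal basis of
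$\mg$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Generic metrics}

We turn to Theorem~\ref{thm:generic}. By Theorem~\ref{thm:main}(1) and
Example~\ref{exam:ex}, we may assume that $r=0$ and $d\ge2$. The lattice $\cL$
and the set of regular $\tau$ do not depend on the metric. The ratio
$\al=\al(\tau,\mathsf g):=b_2/b_1$ depends only on $\tau$ and on the induced
inner product $\mathsf g$ on $\mg/\mz$. Fix a norm $|\cdot|_0$ on $\mz^*$ and
put
$$
\Sigma(\la,\mathsf g):=
\sum_{\substack{\tau\in\cL\ \mathrm{regular}\\|\tau|_0\le\la}}\
\sum_{1\le h\le\la}\frac1h\min\Big(\la,\frac{\al}{\|h\al\|}\Big).
$$
Apply \eqref{eqn:vaaler} with $T=\la$ to \eqref{eqn:Psi0}, and use
\eqref{eqn:geom} with $j=2$. Since $b_2\ll\al\la$, we get
\begin{equation}
\label{eqn:Sigma}
\cE(\la)\ll\la^{n-2}+\la^{2d-2}\,\Sigma(C\la,\mathsf g),
\end{equation}
with $C$ depending on the metric.

Let $\mathsf g$ vary in a compact cube inside the cone of inner products. For
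fixed regular $\tau$, the function $\mathsf g\mapsto\al$ is tame, uniformly in
$\tau$, and is differentiable almost everywhere. Put $\rB_\tau$ in normal form
with respect to $\mathsf g$, and multiply $\mathsf g$ by $e^{-t}$, $t\ge0$, on
the plane belonging to $b_1$. This is a path of bounded speed. It multiplies
$b_1$ by $e^t$ and does not change $b_2$. Hence, at each point of
differentiability, some partial derivative of $\al$ is $\gg\al$ in absolute
value. Applying (T2) on coordinate lines, we see that the image of Lebesgue
measure on the cube under $\al$ is $\ll d\al/\al$, uniformly in $\tau$.

By \eqref{eqn:bj}, which is uniform on the cube, $\al\ge\la^{-d-1}$ for all
$\tau$ occurring in $\Sigma(\la,\mathsf g)$. Thus
$$
\int\min\Big(\la,\frac\al{\|h\al\|}\Big)d\mathsf g\ll
\int_0^1\min\Big(\la^{d+2},\frac1{\|h\al\|}\Big)d\al\ll\log\la,
$$
and $\int\Sigma(\la,\mathsf g)\,d\mathsf g\ll\la^m(\log\la)^2$. The function
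$\Sigma$ increases with $\la$. The Borel--Cantelli lemma, applied along powers
of $2$, gives $\Sigma(\la,\mathsf g)\ll_{\mathsf g}\la^m(\log\la)^4$ for almost
all $\mathsf g$. The map which sends an inner product on $\mg$ to $\mathsf g$ is
a submersion, so the exceptional metrics form a null set.
Theorem~\ref{thm:generic} now follows from \eqref{eqn:Sigma}.

\section{Appendix: Semi-algebraic phases}

\subsection{Classical estimates}

We use three results on sums in one variable (see \cite{GK}).

If $f'$ is monotone and $\|f'\|\ge t>0$ on an interval, then the sum of
$e(f(x))$ over the integers in this interval is $O(1/t)$. This is the
Kusmin--Landau inequality.

For finitely many real numbers $y_i$, weights $a_i\ge0$, and $T\ge1$, Vaaler's
approximation to $\psi$ gives
\begin{equation}
\label{eqn:vaaler}
\sum_ia_i\psi(y_i)\ll\frac1T\sum_ia_i+
\sum_{1\le h\le T}\frac1h\Big|\sum_ia_ie(hy_i)\Big| .
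\end{equation}

If $|f''|\asymp\mu$ on an interval $J$ of length $O(L)$, where $L\gg1$, then, by
van der Corput's theorem,
\begin{equation}
\label{eqn:vdc}
\sum_{x\in J\cap\Z}\psi(f(x))\ll L\mu^{1/3}+\mu^{-1/2}.
\end{equation}

\subsection{Tame sets}

A set or function is called {\em tame} if it is semi-algebraic and can be
described by $O(1)$ polynomials of degree $O(1)$. There is no restriction on the
coefficients. They may involve parameters such as $\la$, $\beta$, $h$ and $k$.
The following facts are standard (see \cite{BCR} and \cite[Chapter 4]{YC}).
\begin{itemize}
\item[(T1)] Boolean operations, projections, algebraic operations and
differentiation preserve tameness.
\item[(T2)] Given $O(1)$ tame functions on a tame subset of $\R$, this set is a
disjoint union of $O(1)$ points and intervals on which all of the functions are
continuous and monotone.
\item[(T3)] A tame subset of a ball of radius $\la$ has $O(1)$ connected
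components, and they are tame. Any two points of a component are joined in it by
a piecewise smooth path of length $O(\la)$.
\end{itemize}

\begin{lemm}
\label{lemm:near}
Let $g$ be a $C^1$-function on a bounded interval $J$. Assume that $g'$ is
monotone, $|g'|\ge\gamma_0>0$, and $0\le g\le h$, where $h\ge1$. Then, for
$0<\rho\le1$,
$$
\sum_{x\in J\cap\Z}\min\Big(1,\frac\rho{\|g(x)\|}\Big)\ll
h+\rho\,(|J|+\gamma_0^{-1})\log(2/\rho).
$$
\end{lemm}

\begin{proof}
The image of Lebesgue measure on $J$ under $g$ has a density $\varphi$ on $\R$,
with integral $|J|$ and total variation at most $2/\gamma_0$. Hence
$\sum_{j\in\Z}\varphi(y+j)\le|J|+2/\gamma_0$ for all $y$. The set where
$\|g\|\le\delta$ therefore has measure $\ll\delta(|J|+\gamma_0^{-1})$. It
consists of $O(h)$ intervals, and so contains
$\ll h+\delta(|J|+\gamma_0^{-1})$ integers. Multiply by $\rho/\delta$ and sum
over $\delta=\rho,2\rho,4\rho,\ldots$, up to $1$.
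\end{proof}

The next lemma is a form of Titchmarsh's second derivative test for double sums
\cite{Tit} in which second derivatives do not appear. Semi-algebraicity serves
as a substitute for smoothness, as it does for oscillatory integrals in
\cite{BGZZ}.

\begin{lemm}
\label{lemm:plane}
Let $f$ be a tame $C^1$-function on an open subset of $\R^2$, with partial
derivatives $f_1,f_2$. Let $U$ be a tame subset of its domain and
$\varpi:U\to[0,1]$ a tame function. Let $0<t_1,t_2\ll1$ and $N_1,N_2\gg1$.
Assume that $f_i\ll N_i$ on $U$ and that
$$
\max_it_i|x_i-x'_i|\ll1+\max_i\frac{|f_i(x)-f_i(x')|}{t_i}
\qquad\text{for all }x,x'\in U .
$$
Then
$$
\sum_{x\in U\cap\Z^2}\varpi(x)e(f(x))\ll
\frac{N_1N_2}{t_1t_2}\log\Big(2+\frac1{t_1t_2}\Big).
$$
\end{lemm}

\begin{proof}
Split $U$ into $O(N_1N_2)$ tame sets, according to the point $z\in\Z^2$ with
$\nabla f\in z+[-\frac12,\frac12)^2$. Subtracting the linear form $z$ from $f$
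does not change the sum. It thus suffices to prove the bound with $N_1=N_2=1$,
assuming that $|f_i|\le\frac12$ on $U$.

Put $u:=\max_i|f_i|/t_i$. For $Y\ge1$, the part of $U$ where $u\le Y$ lies in a
rectangle with sides $O(Y/t_1)$ and $O(Y/t_2)$. So the points with $u\le1$
contribute $O(1/t_1t_2)$.

Now let $Y\ge 1$ be a power of $2$, and consider the points where
$Y<u\le2Y$ and $u=|f_1|/t_1$. If there are any, then $Yt_1<\frac12$. The lattice
points among them lie on $O(Y/t_2)$ horizontal lines. By (T2), each line meets
this set in $O(1)$ points and intervals on which $f_1$ and $\varpi$ are
monotone. There $\|f_1\|>Yt_1$. By the Kusmin--Landau inequality and partial
summation, each line contributes $O(1/Yt_1)$. The total is again $O(1/t_1t_2)$.
The other points with $Y<u\le 2Y$ have $u=|f_2|/t_2$ and are treated in the same
way, on vertical lines. Finally, only $O(\log(2+1/t_1t_2))$ values of $Y$ occur.
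\end{proof}

\end{document}
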